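# Subgroup mixing in generalized Baumslag–Solitar groups: a complete criterion and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a non-amenable generalized Baumslag–Solitar group. For each piece of the phenotype partition of its perfect kernel, we determine exactly the generating probability measures $\mu$ for which conjugation is topologically $\mu$-mixing. No moment or symmetry assumption is made. Every symmetric measure is mixing on every piece. A measure with finite first moment is mixing on the open pieces if and only if its modular drift vanishes, but heavy tails can restore mixing when there is drift. For measures with bounded support, mixing is exponentially fast except on the open pieces of non-unimodular groups, where the optimal rate is $k^{-1/2}$.

## 1. Introduction

### 1.1. Setting and previous results

A countable group $\Gamma$ acts on its space of subgroups $\mathrm{Sub}(\Gamma)\subset\{0,1\}^\Gamma$ by $g\cdot\Lambda=g\Lambda g^{-1}$. A probability measure $\mu$ on $\Gamma$ is *generating* if its support generates $\Gamma$ as a semigroup. Put $\check\mu(g)=\mu(g^{-1})$. Let $S,S_1,S_2,\dots$ be independent with law $\mu$, and let $G_k=S_1\cdots S_k$. Following Hull, Minasyan and Osin [HMO], we call an invariant subset of $\mathrm{Sub}(\Gamma)$ *(topologically) $\mu$-mixing* if
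$$\mathbb P(U_1\cap G_k\cdot U_2\neq\emptyset)\longrightarrow1$$
for all non-empty relatively open subsets $U_1,U_2$. This implies high topological transitivity. Mixing is proved in [HMO] for spaces of convex cocompact subgroups of acylindrically hyperbolic groups.

A *generalized Baumslag–Solitar (GBS) group* is the fundamental group of a finite graph of infinite cyclic groups. Such groups are not acylindrically hyperbolic. Except in Theorem D and Section 6, $\Gamma$ is a non-amenable GBS group, $T$ is the Bass–Serre tree of a reduced graph of groups defining it, and $o$ is a vertex with stabilizer $\Gamma_o=\langle b\rangle$. The basic examples are
$$\mathrm{BS}(m,n)=\langle b,t\mid tb^mt^{-1}=b^n\rangle,\qquad |m|,|n|\ge2 .$$
We call $\mu$ *bounded* if $d(o,So)$ is bounded.

The perfect kernel of $\mathrm{Sub}(\Gamma)$ is
$$\mathcal K=\{\Lambda:\Lambda\backslash T\text{ is infinite}\}.$$
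An invariant called the *phenotype* partitions $\mathcal K$ into a closed piece $\mathcal K_\infty$ and infinitely many open pieces $\mathcal K_P$ with $P$ finite. Each piece is highly topologically transitive. These results are due to [CGLMS, GLMS] for $\mathrm{BS}(m,n)$ and to Bontemps for GBS groups ([B2]; see also [B3, Theorem 1]).

The best previous mixing results are those of Bontemps [B1], for $\Gamma=\mathrm{BS}(m,n)$.

* If $\mu$ is generating and bounded and has symmetric support, then $\mathcal K_\infty$ is $\mu$-mixing. If moreover $|m|=|n|$, every piece is $\mu$-mixing.
* If $|m|\ne|n|$, then for certain measures on $\{b^{\pm1},t^{\pm1}\}$ with $\mu(t)\neq\mu(t^{-1})$, no open piece is $\mu$-mixing.

To our knowledge, when $|m|\neq|n|$ no measure had been shown to be mixing on an open piece. Even the simple random walk on $\mathrm{BS}(2,3)$ was undecided.

### 1.2. New results

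For a prime $p$ with valuation $v_p$, define
$$M_p(g)=v_p\big([\Gamma_o:\Gamma_o\cap g\Gamma_og^{-1}]\big),\qquad \delta_p(g)=M_p(g)-M_p(g^{-1}).$$
The map $\delta_p:\Gamma\to\mathbb Z$ is a homomorphism. Up to sign it is the $p$-adic valuation of the modular homomorphism. The set $\Pi=\{p:\delta_p\not\equiv0\}$ is finite, and $\Gamma$ is *unimodular* if $\Pi=\emptyset$. In $\mathrm{BS}(m,n)$, $\delta_p(g)$ is $v_p(n/m)$ times the exponent sum of $t$ in $g$.

Let $\mu$ be generating and $p\in\Pi$. Then $\delta_p(S)$ takes both signs with positive probability. Write $x^\pm=\max(\pm x,0)$ and put
$$J_p(y)=\frac{y}{\mathbb E\min(\delta_p(S)^-,y)}\quad(y>0),\qquad J_p(0)=0 .$$
We say that $\mu$ is **$p$-confined** if both of the following hold:

* **(C1)** $\mathbb E\,J_p(M_p(S))<\infty$;
* **(C2)** $\delta_p(S)$ is either non-integrable, or integrable with negative mean.

**Theorem A.** *Let $\Gamma$ be a non-amenable GBS group and $\mu$ any generating probability measure.*

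1. *$\mathcal K_\infty$ is $\mu$-mixing.*
2. *An open piece $\mathcal K_P$ is $\mu$-mixing if and only if, for every $p\in\Pi$, neither $\mu$ nor $\check\mu$ is $p$-confined.*
3. *If this condition fails, then for every $\varepsilon>0$ each open piece contains a non-empty open set $U$ with $\limsup_k\mathbb P(U\cap G_k\cdot U\ne\emptyset)\le\varepsilon$.*

Call $\mu$ *centered* if $\mathbb E\,\delta_p(S)=0$ for all $p$.

**Corollary B.** *Let $\mu$ be generating.*

1. *If $\mu=\check\mu$, or if $\Gamma$ is unimodular, every piece is $\mu$-mixing.*
2. *If $\mathbb E\,d(o,So)<\infty$, an open piece is $\mu$-mixing if and only if $\mu$ is centered. For $\mathrm{BS}(m,n)$ with $|m|\ne|n|$, this says that the exponent sum of $t$ has mean zero.*

The moment assumption in (2) cannot be dropped; see Example 9.

**Theorem C.** *Let $\mu$ be generating and bounded. For non-empty open sets $U_1,U_2\subset\mathcal K_P$, put $f_k(U_1,U_2)=\mathbb P(U_1\cap G_k\cdot U_2=\emptyset)$.*

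1. *If $P=\infty$ or $\Gamma$ is unimodular, then $f_k(U_1,U_2)=O(e^{-ck})$ for some $c>0$.*
2. *If $P$ is finite, $\Gamma$ is not unimodular and $\mu$ is centered, then $f_k(U_1,U_2)=O(k^{-1/2})$. Moreover, some non-empty open $U\subset\mathcal K_P$ satisfies $f_k(U,U)\ge ck^{-1/2}$ for some $c>0$ and all $k\geq 1$.*

The constants may depend on $\mu$ and on the open sets. By Corollary B, Theorem C covers every case in which a bounded generating measure is mixing.

The results on $\mathcal K_\infty$ need no assumption on stabilizers.

**Theorem D.** *Let a countable group $\Gamma$ act minimally, cocompactly and without inversions on a locally finite tree $T$, fixing no vertex, end or pair of ends. Let $\mathcal F$ be the set of subgroups acting freely on $T$ with infinite quotient. Then $\mathcal F$ is $\mu$-mixing for every generating $\mu$, with exponential rate if $\mu$ is bounded.*

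In particular, $\mathcal F$ is highly topologically transitive for non-amenable GBS groups of any rank. The problem of high topological transitivity in higher rank is raised in [B3].

**Method.** The plan of escaping a core and then gluing follows [B1, HMO]. The use of $p$-adic valuations as an obstruction comes from [B1] and rests on the transfer equation of [CGLMS]. The main new ingredient is Proposition 5. It attaches a subtree to each open set, in such a way that $U_1$ meets $g\cdot U_2$ whenever the first subtree is disjoint from the $g$-translate of the second. Escape from these subtrees is governed by a perturbed random walk on $\mathbb Z$.

## 2. Heights, levels and the obstruction

The tree $T$ is locally finite, and the action is minimal and cocompact. Since $\Gamma$ is non-amenable, it fixes no vertex, end or pair of ends. Thus $T$ has no leaves and has a vertex of degree at least $3$. A subgroup preserving a proper subtree belongs to $\mathcal K$, because the distance to that subtree is invariant and unbounded.

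A *half-tree* is a component of the complement of an open edge. Its *root* is the endpoint of that edge which it contains. There are finitely many orbits of half-trees. We use the following standard fact.

**(H)** For any half-trees $H,H'$ there is $g\in\Gamma$ with $gH'\subset H$.

One takes a high power of a hyperbolic element with attracting end in $\partial H$ and repelling end outside $\partial H'$.

A *cell* is a vertex or an edge. If $\sigma$ is a cell or a segment and $\Lambda\le\Gamma$, then $\Lambda_\sigma$ denotes the pointwise stabilizer of $\sigma$ in $\Lambda$.

All non-trivial subgroups of vertex stabilizers are commensurable. For such a subgroup $A$, define its *level*
$$\ell_p(A)=v_p\left(\frac{[\Gamma_o:\Gamma_o\cap A]}{[A:\Gamma_o\cap A]}\right).$$
Note that $\delta_p(g)=\ell_p(g\Gamma_og^{-1})$. Multiplicativity of indices gives
$$\ell_p(A)-\ell_p(B)=v_p([B:A])\ \text{ if }A\le B,\qquad \ell_p(gAg^{-1})=\ell_p(A)+\delta_p(g).$$
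Suppose $A$ and $B$ lie in a common vertex stabilizer. As this group is infinite cyclic, $\ell_p(A\cap B)=\max(\ell_p(A),\ell_p(B))$. For the same reason, $A=B$ if and only if their levels agree for all $p$.

The *height* of a cell $c$ is $h_p(c)=\ell_p(\Gamma_c)$. There is an integer $\kappa\geq1$ such that
$$h_p(o)=0,\qquad h_p(gc)=h_p(c)+\delta_p(g),\qquad 0\le h_p(e)-h_p(x)\le\kappa \tag{1}$$
whenever $x$ is an endpoint of the edge $e$. In particular $h_p$ is $\kappa$-Lipschitz on vertices. Also $h_p\equiv0$ unless $p$ divides one of the finitely many indices $[\Gamma_x:\Gamma_e]$. We write $\max_\sigma h_p$ for the maximum over all cells of $\sigma$.

**Lemma 1.** *If $\Lambda_o\ne1$ and $x$ is a vertex of a segment $\sigma$, then*
$$\ell_p(\Lambda_\sigma)=\max\big(\ell_p(\Lambda_x),\ \max\nolimits_\sigma h_p\big).$$
*In particular $M_p(g)=\max_{[o,go]}h_p\le\kappa\, d(o,go)$.*

*Proof.* If an edge $e$ is attached to a segment $\sigma$ at a vertex $y$, then $\Gamma_{\sigma\cup e}=\Gamma_\sigma\cap\Gamma_e$ inside $\Gamma_y$. By induction and (1), $\ell_p(\Gamma_\sigma)=\max_\sigma h_p$. Now use $\Lambda_\sigma=\Lambda_x\cap\Gamma_\sigma$ inside $\Gamma_x$. The last assertion follows from $\Gamma_{[o,go]}=\Gamma_o\cap g\Gamma_og^{-1}$. ∎

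**The phenotype.** For $p\notin\Pi$, the function $h_p$ is $\Gamma$-invariant, so it has a maximum $\bar h_p$, attained on an edge. If $\Lambda_o\neq1$, Lemma 1 shows that
$$a_p(\Lambda)=\max(\ell_p(\Lambda_x),\bar h_p)$$
does not depend on the vertex $x$. It is therefore invariant under conjugation. Put
$$\mathrm{Ph}(\Lambda)=\prod_{p\notin\Pi,\ a_p(\Lambda)>\bar h_p}p^{a_p(\Lambda)} .$$
This integer determines all the $a_p(\Lambda)$. If $\Lambda_o=1$, that is, if $\Lambda$ acts freely, put $\mathrm{Ph}(\Lambda)=\infty$. The pieces $\mathcal K_P$ are the non-empty fibres of $\mathrm{Ph}$ on $\mathcal K$.

All our proofs use this definition. For $\mathrm{BS}(m,n)$ it is the formula of [CGLMS]. In general it gives the partition of [B2]. Indeed, our pieces of finite phenotype are open and invariant, and they are topologically transitive by Corollary B(1). The same holds for those of [B2], and $\mathcal K\setminus\mathcal K_\infty$ has at most one partition into such sets.

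For $N\ge1$, let
$$O_N=\{\Lambda\in\mathcal K:\Lambda_o=\langle b^N\rangle\}.$$
This set is open in $\mathcal K$, contains $\langle b^N\rangle$, and lies in a single piece. Multiplying $N$ by a prime $p\in\Pi$ does not change that piece. So, for $p\in\Pi$, every open piece contains sets $O_N$ with $v_p(N)$ arbitrarily large.

**Lemma 2.** *If $M_p(g)<v_p(N)$ and $\delta_p(g)\neq0$, then $O_N\cap g\cdot O_N=\emptyset$.*

*Proof.* A subgroup $\Lambda$ in the intersection has $\ell_p(\Lambda_o)=v_p(N)$ and $\ell_p(\Lambda_{go})=v_p(N)+\delta_p(g)$. Lemma 1, applied at both ends of $[o,go]$, gives
$$v_p(N)=\max\big(v_p(N)+\delta_p(g),\,M_p(g)\big).$$
Neither term on the right equals $v_p(N)$, a contradiction. ∎

## 3. Gluing subgroups

An edge *leaves* a subtree if exactly one of its endpoints lies in that subtree. The next lemma is proved by an immersion argument in the style of Stallings and Bass [Ba].

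**Lemma 3.** *Let $\Lambda_1,\Lambda_2\le\Gamma$ preserve disjoint subtrees $Y_1,Y_2$, and let $\sigma$ be the shortest segment joining these subtrees. Assume $(\Lambda_1)_\sigma=(\Lambda_2)_\sigma$, and put $\Lambda=\langle\Lambda_1,\Lambda_2\rangle$. Then*
$$\{\gamma\in\Lambda:\gamma Y_j\cap Y_j\ne\emptyset\}=\Lambda_j\qquad(j=1,2).$$
*Moreover $W=\Lambda(Y_1\cup\sigma\cup Y_2)$ is a subtree, and the edges of $W$ leaving $Y_1$ form a single $\Lambda_1$-orbit.*

*Proof.* Let $x_0\in Y_1,x_1,\dots,x_r\in Y_2$ be the vertices of $\sigma$, and let $e_i=[x_{i-1},x_i]$. Put $A_i=(\Lambda_1)_{x_i}$ and $B_i=(\Lambda_2)_{x_i}$.

An element of $A_i$ fixes the projection $x_0$ of $x_i$ to $Y_1$, so it fixes $[x_0,x_i]$. Likewise $B_i$ fixes $[x_i,x_r]$. Thus the $A_i$ decrease, the $B_i$ increase, and the hypothesis says $A_r=B_0$. Since vertex stabilizers are abelian, the following are groups:
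$$Q_0=\Lambda_1,\qquad Q_i=A_iB_i\ \ (0<i<r),\qquad Q_r=\Lambda_2,\qquad E_i=A_iB_{i-1}\ \ (1\le i\le r).$$
They have two properties.

(i) *The stabilizer of $e_i$ in each of $Q_{i-1}$ and $Q_i$ is $E_i$.* Let $0<i<r$, $\alpha\in A_i$ and $\beta\in B_i$. As $\alpha$ fixes $e_i$, the product $\alpha\beta$ fixes $e_i$ if and only if $\beta\in B_{i-1}$. Symmetrically, it fixes $e_{i+1}$ if and only if $\alpha\in A_{i+1}$. At the two ends, $A_r=B_0$ gives $E_1=A_1=(\Lambda_1)_{e_1}$ and $E_r=B_{r-1}=(\Lambda_2)_{e_r}$.

(ii) *For $0<i<r$, the edges $e_i$ and $e_{i+1}$ lie in different $Q_i$-orbits.* If $\beta\alpha e_i=e_{i+1}$, then $e_i=\alpha e_i=\beta^{-1}e_{i+1}=e_{i+1}$, which is false.

Let $\tilde\Lambda=Q_0*_{E_1}Q_1*\dots*_{E_r}Q_r$, with its natural surjection $\phi:\tilde\Lambda\to\Lambda$. Put $X_0=Y_1$, $X_r=Y_2$, and $X_i=\{x_i\}$ otherwise. Form a graph $\tilde W$ from the disjoint union of the induced spaces $\tilde\Lambda\times_{Q_i}X_i$ by adding, for each coset $\gamma E_i$, an edge from $[\gamma,x_{i-1}]$ to $[\gamma,x_i]$. Collapsing each copy of each $X_i$ to a point gives the Bass–Serre tree of $\tilde\Lambda$. So $\tilde W$ is a tree.

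The rule $[\gamma,x]\mapsto\phi(\gamma)x$ defines an equivariant graph morphism $\tilde W\to T$ with image $W$. The added edges that meet the base copy of $X_i$ are indexed by $Q_i/E_i\sqcup Q_i/E_{i+1}$, with only one term if $i\in\{0,r\}$. By (i) and (ii) they have distinct images, and none of these images is an edge of $X_i$. So the morphism is locally injective. Since $T$ is a tree, it is injective.

Both conclusions now follow from the corresponding facts in $\tilde W$. There, the copies of $X_i$ indexed by distinct cosets of $Q_i$ are disjoint, and the edges leaving $X_0$ form one $Q_0$-orbit. ∎

**Lemma 4.** *Let $U\subset\mathcal K_P$ be non-empty and open. There are $\Lambda\in U$ and a $\Lambda$-invariant subtree $Y\ni o$, with $\Lambda\backslash Y$ finite, such that:*

* *(a) every $\Lambda'\in\mathcal K$ with $\{\gamma\in\Lambda':\gamma Y\cap Y\neq\emptyset\}=\Lambda$ belongs to $U$;*
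* *(b) there are at least two $\Lambda$-orbits of edges leaving $Y$.*

*Proof.* Choose $\Lambda^0\in U$ and a finite set $F\subset\Gamma$ such that $U$ contains every $\Lambda'\in\mathcal K_P$ with $\Lambda'\cap F=\Lambda^0\cap F$. Let
$$\Lambda=\langle\Lambda^0\cap F,\ \Lambda^0_o\rangle\le\Lambda^0 .$$
Then $\Lambda\in\mathcal K$, $\Lambda_o=\Lambda^0_o$ and $\Lambda\cap F=\Lambda^0\cap F$. Hence $\Lambda\in U$.

Let $Y_0$ be the union of the $\Lambda$-translates of a ball about $o$ containing $Fo$. It is connected, since each generator of $\Lambda$ moves $o$ within this ball. It has finite quotient, so $Y_0\neq T$.

Let $x$ be a vertex of degree at least $3$. The abelian group $\Gamma_x$ is not $2$-transitive on the edges at $x$. So there is an edge $e$ at $x$ such that $\Gamma_e$ is not transitive on the other edges at $x$. By (H), after translating $(x,e)$, we may assume that $x\notin Y_0$ and that $e$ is the first edge of the geodesic from $x$ to $Y_0$.

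Let $Y$ be the closed $d(x,Y_0)$-neighbourhood of $Y_0$. The edges at $x$ other than $e$ leave $Y$. An element of $\Lambda$ sending one of them to another fixes $x$, and hence fixes $e$. This proves (b).

If $\Lambda'$ is as in (a), then $\Lambda'_o=\Lambda_o$ and $\Lambda'\cap F=\Lambda\cap F$, because $Y$ contains $o$ and $Fo$. So $\Lambda'\in U$. ∎

We call $(\Lambda,Y)$ a *core* for $U$. If $P=\infty$, put $\hat Y=Y$. If $P$ is finite, let $\pi:T\to Y$ be the nearest-point projection, and for a vertex $y\in Y$ put
$$\theta_p(y)=\begin{cases}\ell_p(\Lambda_y)&\text{if }p\in\Pi,\\ \bar h_p&\text{if }p\notin\Pi.\end{cases}$$
Let $Y^p$ be the subtree whose vertices are those of $Y$ together with all $z$ satisfying
$$\max\nolimits_{[\pi(z),z]}h_p<\theta_p(\pi(z)).$$
One can picture $h_p$ as a terrain and $Y^p$ as the region flooded by water standing at level $\theta_p$ on $Y$. If $h_p\equiv0$, then $Y^p=Y$. So
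$$\hat Y=\bigcup_pY^p$$
is a finite union of subtrees containing $Y$.

**Proposition 5.** *Let $(\Lambda_j,Y_j)$ be cores for non-empty open sets $U_j\subset\mathcal K_P$, $j=1,2$. If $\hat Y_1\cap g\hat Y_2=\emptyset$, then $U_1\cap g\cdot U_2\neq\emptyset$.*

*Proof.* Put $\Lambda_2'=g\Lambda_2g^{-1}$, and let $\sigma=[x,x']$ be the shortest segment from $Y_1$ to $gY_2$. We claim that $(\Lambda_1)_\sigma=(\Lambda_2')_\sigma$.

If $P=\infty$, both groups are trivial. Otherwise we compare levels using Lemma 1. Since $x'\notin Y_1^p$, we have $\max_\sigma h_p\ge\theta_p(x)$ for every $p$.

* If $p\notin\Pi$, then $\max_\sigma h_p=\bar h_p$. The two levels are $a_p(\Lambda_1)$ and $a_p(\Lambda_2')$, which agree because the phenotypes do.
* If $p\in\Pi$, then $\ell_p((\Lambda_1)_\sigma)=\ell_p(\Gamma_\sigma)$. In the same way, $g^{-1}x\notin Y_2^p$ gives $\ell_p((\Lambda_2)_{g^{-1}\sigma})=\ell_p(\Gamma_{g^{-1}\sigma})$. Conjugating by $g$ gives $\ell_p((\Lambda_2')_\sigma)=\ell_p(\Gamma_\sigma)$.

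This proves the claim, so Lemma 3 applies to $\Lambda=\langle\Lambda_1,\Lambda_2'\rangle$. Its invariant subtree $W$ is proper by Lemma 4(b), so $\Lambda\in\mathcal K$. By Lemma 4(a), $\Lambda\in U_1$ and $g^{-1}\Lambda g\in U_2$. ∎

The *depth* of a vertex in a proper subtree $W$ is its distance to the nearest vertex outside $W$. In particular, vertices outside $W$ have depth $0$. Call $W$ *thin* if depth in $W$ is bounded.

**Lemma 6.** *Let $(\Lambda,Y)$ be a core. Then $Y$ is thin. If $P$ is finite, then moreover:*

* *(a) for $p\notin\Pi$, the subtree $Y^p$ is thin;*
* *(b) for $p\in\Pi$ and $K\ge0$, depth in $Y^p$ is bounded on $\{\psi\ge-K\}$, where $\psi(z)=h_p(z)-h_p(\pi(z))$.*

*Proof.* Depth in $Y$ is $\Lambda$-invariant and $\Lambda\backslash Y$ is finite, so it is bounded by some $D_0$.

Given a vertex $z$, choose $z'\notin Y$ with $d(z,z')\le D_0$. Let $H$ be the half-tree with root $z'$ that is disjoint from $Y$. The projection $\pi$ is constant on $H$.

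(a) By (H), every half-tree contains an edge of height $\bar h_p$. There are finitely many orbits of half-trees, so $H$ contains such an edge at uniformly bounded distance from $z'$. Its far endpoint lies outside $Y^p$.

(b) The function $\psi$ is $\kappa$-Lipschitz, so $\psi(z')\ge-K-\kappa D_0$. The quantity $\theta_p(y)-h_p(y)=v_p([\Gamma_y:\Lambda_y])$ is $\Lambda$-invariant, so it is bounded on $Y$ by some $K_0$.

As $p\in\Pi$, the function $h_p$ is unbounded above on some half-tree. By (H) and (1), it is unbounded above on every half-tree. Height differences are $\Gamma$-invariant and there are finitely many orbits of half-trees. So there is a vertex $z''\in H$, at distance from $z'$ bounded independently of $z$, with
$$h_p(z'')-h_p(z')\ge K+\kappa D_0+K_0 .$$
Then $h_p(z'')\ge\theta_p(\pi(z''))$, so $z''\notin Y^p$. ∎

## 4. The mixing criterion

Let $\mu$ be generating. We use the following facts from [MT, Theorems 1.1 and 1.2]. Convergence on trees goes back to [CS].

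* **(R1)** Almost surely $G_ko$ converges to an end $\xi\in\partial T$. The law $\nu$ of $\xi$ is $\mu$-stationary and has no atoms.
* **(R2)** If $\mu$ is bounded, there are $a,c,C>0$ with $\mathbb P(d(o,G_ko)\le ak)\le Ce^{-ck}$ for all $k$.

We write $\check\nu$ and $\check{\mathbb P}$ for the corresponding objects for $\check\mu$.

For $x\neq o$, let $T_x$ be the half-tree of vertices $z$ with $x\in[o,z]$. Stationarity gives $\nu(\partial T_x)\ge\mu^{*k}(g)\,\nu(g^{-1}\partial T_x)$ for all $g$ and $k$. Together with (H), this gives $\nu(\partial T_x)>0$. Since $\partial T$ is compact and $\nu$ has no atoms,
$$\epsilon(r):=\max_{d(o,x)=r}\nu(\partial T_x)\longrightarrow0\qquad(r\to\infty).$$

We will use the following observation twice.

**(O)** If $w\in\Gamma$ and $wo$ has depth at most $D$ in $W$, where $D\geq1$, then $wT_x\cap W=\emptyset$ for some $x$ with $0<d(o,x)\le D$.

If $wo\in W$, take $wx$ to be a nearest vertex outside $W$. Otherwise take $wx$ to be a neighbour of $wo$ farther from $W$.

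**Lemma 7.** *If $W$ is thin, then $\nu(\partial W)=0$.*

*Proof.* Let $D\geq 1$ bound the depth, and put $q=\min\{\nu(\partial T_x):0<d(o,x)\le D\}>0$. By (O),
$$\mathbb P(\xi\in\partial W\mid S_1,\dots,S_k)=\nu(G_k^{-1}\partial W)\le1-q .$$
By Lévy's zero–one law, the left side converges almost surely to the indicator of $\{\xi\in\partial W\}$. So this indicator is almost surely $0$. ∎

For a given $p\in\Pi$, write $Z_k=\delta_p(G_k)$. This is a non-degenerate random walk on $\mathbb Z$.

**Lemma 8.** *Let $p\in\Pi$.*

* *(a) If $\mu$ is $p$-confined, then almost surely $\sup_kM_p(G_k)<\infty$ and $Z_k\to-\infty$.*
* *(b) Otherwise, $h_p$ is almost surely unbounded above on the ray $[o,\xi)$.*

*Proof.* The unions $\bigcup_{j\le k}[o,G_jo]$ and $\bigcup_{j\le k}[G_{j-1}o,G_jo]$ both equal the convex hull of $o,G_1o,\dots,G_ko$. By Lemma 1 and (1),
$$\max_{1\le j\le k}M_p(G_j)=\max_{1\le j\le k}\big(Z_{j-1}+M_p(S_j)\big). \tag{2}$$

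The sequence $Z_{j-1}+M_p(S_j)$ is a perturbed random walk, driven by the i.i.d. pairs $(\delta_p(S_j),M_p(S_j))$. Neither coordinate is almost surely zero. The Goldie–Maller criterion [GM], in the form [AIM, Theorem 2.1], gives the following dichotomy. If $Z_k\to-\infty$ almost surely and (C1) holds, the sequence tends to $-\infty$ almost surely. In every other case its limit superior is almost surely $+\infty$.

Under (C1), the condition $Z_k\to-\infty$ is equivalent to (C2). This is classical if $\delta_p(S)$ is integrable. If it is not, Erickson's theorem [E, Corollary 1] says that $\mathbb E J_p(\delta_p(S)^+)<\infty$ implies $Z_k\to-\infty$. That expectation is finite by (C1), because $J_p$ is non-decreasing and $\delta_p^+\le M_p$.

This proves (a). It also shows that in case (b), $\sup_kM_p(G_k)=\infty$ almost surely. It remains to see that the high cells are not all erased by later backtracking.

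Fix $L,r\geq1$, and let $\tau$ be the first $k$ with $M_p(G_k)\ge L$. By the strong Markov property, $G_\tau^{-1}\xi$ has law $\nu$ and is independent of $G_\tau$. Let $y$ be the median of $o$, $G_\tau o$ and $\xi$. If $d(y,G_\tau o)\ge r$, then $G_\tau^{-1}\xi\in\partial T_x$, where $x$ is the vertex of $[o,G_\tau^{-1}o]$ at distance $r$ from $o$. This has probability at most $\epsilon(r)$.

On the complementary event, (1) gives $\max_{[o,y]}h_p\ge L-\kappa r$. Since $[o,y]\subset[o,\xi)$,
$$\mathbb P\Big(\sup\nolimits_{[o,\xi)}h_p\ge L-\kappa r\Big)\ge1-\epsilon(r).$$
Let $L\to\infty$, and then $r\to\infty$. ∎

**Proof of Theorem A.** For a subtree $W\ni o$, put
$$\rho_W=\sup_k\ \mathrm{length}\big([o,G_ko]\cap W\big).$$
If $\xi\notin\partial W$, the segment $[o,G_ko]\cap W$ is eventually constant, so $\rho_W<\infty$.

Let $(\Lambda_j,Y_j)$ be cores for $U_1,U_2\subset\mathcal K_P$. Suppose $U_1\cap g\cdot U_2=\emptyset$. By Proposition 5, the subtrees $\hat Y_1\ni o$ and $g\hat Y_2\ni go$ meet, so their union contains $[o,go]$. Hence
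$$d(o,go)\le\mathrm{length}([o,go]\cap\hat Y_1)+\mathrm{length}([o,g^{-1}o]\cap\hat Y_2).$$
Since $G_k^{-1}$ has law $\check\mu^{*k}$, for every $r>0$ we obtain
$$\mathbb P(U_1\cap G_k\cdot U_2=\emptyset)\le\mathbb P\big(d(o,G_ko)\le2r\big)+\mathbb P(\rho_{\hat Y_1}>r)+\check{\mathbb P}(\rho_{\hat Y_2}>r). \tag{3}$$
Let $k\to\infty$ and then $r\to\infty$. The left side tends to $0$ provided that
$$\nu(\partial\hat Y_1)=\check\nu(\partial\hat Y_2)=0 .$$

If $P=\infty$, this holds by Lemmas 6 and 7. That proves part 1.

Let $P$ be finite, and assume that neither $\mu$ nor $\check\mu$ is $p$-confined for any $p\in\Pi$. We have $\partial\hat Y_1=\bigcup_p\partial Y_1^p$. By Lemmas 6 and 7, the set $\partial Y_1$ and the sets $\partial Y_1^p$ with $p\notin\Pi$ are $\nu$-null. For $p\in\Pi$, the function $h_p$ is bounded above on the ray to any end in $\partial Y_1^p\setminus\partial Y_1$, by the definition of $Y_1^p$. So this set is $\nu$-null by Lemma 8(b). The same argument applies to $\check\nu$ and $\hat Y_2$. Thus $\mathcal K_P$ is $\mu$-mixing.

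Finally, suppose that $\mu$ or $\check\mu$ is $p$-confined. The conditions $U\cap g\cdot U\ne\emptyset$ and $U\cap g^{-1}\cdot U\neq\emptyset$ are equivalent, so we may assume that $\mu$ is $p$-confined. By Lemma 8(a), we can choose $O_N\subset\mathcal K_P$ with
$$\mathbb P\Big(\sup_kM_p(G_k)\ge v_p(N)\Big)\le\varepsilon .$$
Lemma 2 gives $\mathbb P(O_N\cap G_k\cdot O_N\ne\emptyset)\le\varepsilon+\mathbb P(Z_k=0)$. The last term tends to $0$ by Lemma 8(a). This proves part 3 and completes part 2. ∎

**Proof of Corollary B.** If $\Gamma$ is unimodular, then $\Pi=\emptyset$. If $\mu=\check\mu$, then $Z_k$ is symmetric and cannot tend to $-\infty$ almost surely, so $\mu$ is not $p$-confined by Lemma 8(a). This proves part 1.

Assume $\mathbb E\,d(o,So)<\infty$. By Lemma 1, $M_p(S^{\pm1})$ and $\delta_p(S)$ are integrable. For integers $y\geq0$ we have $J_p(y)\le y/\mathbb P(\delta_p(S)<0)$. So (C1) holds for $\mu$, and likewise for $\check\mu$. One of these measures is therefore $p$-confined exactly when $\mathbb E\,\delta_p(S)\ne0$. ∎

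**Example 9 (mixing despite drift).** On $\mathrm{BS}(2,3)$, give mass $c/j^2$ to each element $t^jb^{\pm1}t^{-j}$ with $j\in\mathbb Z\setminus\{0\}$, where $c>0$ is small. Divide the remaining mass among $b^{\pm1},t^{\pm1}$, with all four masses positive and $\mu(t)\ne\mu(t^{-1})$.

Here $\Pi=\{2,3\}$, and $\delta_3(S)=-\delta_2(S)\in\{-1,0,1\}$ has non-zero mean. The geodesic from $o$ to $t^jb^{\pm1}t^{-j}o$ passes through $t^jo$, where $h_3=j$ and $h_2=-j$. Hence $\mathbb E M_p(S^{\pm1})=\infty$ for $p=2,3$. Since $J_p(y)\ge y$, condition (C1) fails for both $\mu$ and $\check\mu$. So every piece is $\mu$-mixing.

## 5. Rates of mixing

Let $\mu$ be generating, with $d(o,So)\le R$ almost surely for an integer $R$. If $\mu$ is centered and $p\in\Pi$, then $Z_k$ has bounded, non-degenerate increments of mean zero. The classical estimate for ladder epochs [F, XII.7 and XVIII.5] gives
$$\mathbb P\Big(\max_{j\le k}Z_j\le0\Big)\asymp k^{-1/2}. \tag{4}$$
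The time that $Z$ needs to rise by a fixed integer $K\ge1$ is at most the sum of $K$ independent strict ladder times. So it has tail $O(k^{-1/2})$.

**Lemma 10.**

* *(a) If $W\ni o$ is thin, then $\mathbb P(\rho_W>r)=O(e^{-cr})$ for some $c>0$.*
* *(b) If $\mu$ is centered, $p\in\Pi$, and $W=Y^p$ for a core $(\Lambda,Y)$ of finite phenotype, then $\mathbb P(\rho_W>r)=O(r^{-1/2})$.*

*Proof.* In case (a), let $D\geq 1$ bound the depth in $W$. In case (b), let $D\geq1$ bound it on $\{\psi\ge-\kappa R\}$, using Lemma 6(b).

*Escape attempts.* For each $x\neq o$, the walk eventually stays in $T_x$ with positive probability. So there are an integer $D'\ge D$ and $q>0$ such that, whenever $0<d(o,x)\le D$, the time
$$\tau_x=\inf\{k:\ d(o,G_ko)>D'\text{ and }G_ko\notin T_x\}$$
is infinite with probability at least $q$.

If $\tau_x<\infty$, the step at time $\tau_x$ either starts within $D'$ of $o$, or leaves $T_x$ and so passes through $x$. In both cases $d(o,G_{\tau_x}o)\le D'+R$. By (R2), $\mathbb P(n\le\tau_x<\infty)$ therefore decays exponentially in $n$.

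Let $s$ be a stopping time at which $G_so$ has depth at most $D$ in $W$. Choose $x$ by (O), as a function of $G_s$, with $G_sT_x\cap W=\emptyset$. The *attempt* starting at $s$ ends at $s'=s+\tau_x$, where $\tau_x$ is computed for the walk $(G_s^{-1}G_{s+k})_k$. It *succeeds* if $s'=\infty$. Conditionally on the past at time $s$, the following hold with uniform constants.

1. The attempt succeeds with probability at least $q$.
2. If it fails, then $d(G_so,G_{s'}o)\le D'+R$. The probability of $\{n\le s'-s<\infty\}$ decays exponentially in $n$.
3. For $s\le k<s'$, we have $\mathrm{length}([o,G_ko]\cap W)\le d(o,G_so)+D'$.

For property 3, either $G_ko$ is within $D'$ of $G_so$, or $[o,G_ko]$ passes through the vertex $G_sx\notin W$.

*Proof of (a).* Start an attempt at time $0$, and start a new one whenever an attempt fails. The total number $I$ of attempts satisfies $\mathbb P(I>i)\le(1-q)^i$. Properties 2 and 3 give $\rho_W\le I(D'+R)$.

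*Proof of (b).* Start the first attempt at $s_1=0$, where $\psi(o)=0$. If the $i$-th attempt fails at time $s_i'$, start the next at
$$s_{i+1}=\inf\{k\ge s_i':\psi(G_ko)\ge-\kappa R\}.$$
After a successful attempt, put all later $s_j$ equal to $\infty$.

The function $\psi$ is $\kappa$-Lipschitz and vanishes on $Y$. So as long as $\psi(G_ko)<-\kappa R$, the walk is at distance more than $R$ from $Y$. Its next step then does not change its projection to $Y$, and
$$\psi(G_{k+1}o)-\psi(G_ko)=Z_{k+1}-Z_k .$$
By property 2, $\psi(G_{s_i'}o)\ge-\kappa R-\kappa(D'+R)$. Thus $s_{i+1}-s_i'$ is at most the time that $Z$ needs, after $s_i'$, to rise by $\kappa(D'+R)$. This time is almost surely finite and has tail $O(n^{-1/2})$.

With properties 1 and 2, the strong Markov property now gives, for all real $n>0$,
$$\mathbb P(s_i<\infty,\ n\le s_{i+1}-s_i<\infty)\le C(1-q)^{i-1}n^{-1/2}.$$
Almost surely some attempt succeeds. Let $s_*$ be its starting time. Since $\sum_i1/(2i^2)<1$, the event $s_*\ge n$ forces $n/(2i^2)\le s_{i+1}-s_i<\infty$ for some $i$. Therefore
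$$\mathbb P(s_*\ge n)\le C\sqrt2\,n^{-1/2}\sum_{i\ge1}i(1-q)^{i-1}=O(n^{-1/2}).$$
Finally, $\rho_W\le Rs_*+D'$ by the bound on the steps and property 3. ∎

**Proof of Theorem C.** Apply (3) with $r=ak/2$, where $a$ comes from (R2). The first term decays exponentially. The variable $\rho_{\hat Y_j}$ equals $\rho_{Y_j}$ if $P=\infty$, and otherwise it is the maximum of finitely many variables $\rho_{Y_j^p}$. In case 1, all these subtrees are thin by Lemma 6. In case 2, each is either thin or covered by Lemma 10(b). Lemma 10, applied to $\mu$ and $\check\mu$, gives both upper bounds.

For the lower bound, fix $p\in\Pi$ and take $U=O_N\subset\mathcal K_P$ with $v_p(N)>\kappa R$. On the event $\{Z_1<0,\dots,Z_k<0\}$, equation (2) gives $M_p(G_k)\le\kappa R$, and $\delta_p(G_k)\neq0$. By Lemma 2 and (4),
$$f_k(U,U)\ge\mathbb P(Z_1<0)\,\mathbb P\Big(\max_{j\le k-1}Z_j\le0\Big)\ge ck^{-1/2}.$$
∎

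**Remark.** The two cases also differ along individual trajectories. In case 1, the Borel–Cantelli lemma and second countability show that almost surely, for all $U_1,U_2$, we have $U_1\cap G_k\cdot U_2\neq\emptyset$ for all large $k$. In case 2 this fails almost surely. Indeed, at each of the infinitely many strict ascending ladder times of $Z$, equation (2) gives $M_p(G_k^{-1})=M_p(G_k)-Z_k\le\kappa R$. Lemma 2, applied to $G_k^{-1}$, then gives $U\cap G_k\cdot U=\emptyset$ for the set $U$ above.

## 6. Proof of Theorem D

We follow the proof for $P=\infty$, with $\mathcal F$ in place of $\mathcal K_\infty$. The facts (H), (O), (R1) and (R2), the thinness of $Y$, and Lemmas 7 and 10(a) use only the hypotheses of Theorem D. The structure of the stabilizers was used in three places.

* In Lemma 3, we used that $A_i$ and $B_i$ commute. For $\Lambda_1,\Lambda_2\in\mathcal F$ these groups are trivial.
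* In Lemma 4(b), we used commutativity to choose the edge $e$. Now any edge at $x$ works, because an element of $\Lambda$ fixing $x$ is trivial. Lemma 4(a) holds for $\Lambda'\in\mathcal F$, with the same proof.
* In Proposition 5, we must check that the glued subgroup $\Lambda$ acts freely. The group $\tilde\Lambda$ acts freely on $\tilde W$, so $\Lambda$ acts freely on $W$. An element of $\Lambda$ fixing a vertex of $T$ fixes its projection to $W$, and is therefore trivial.

So Proposition 5 and inequality (3) hold with the thin subtrees $\hat Y_j=Y_j$. Lemma 7 gives mixing. If $\mu$ is bounded, (R2) and Lemma 10(a) give the exponential rate. ∎
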